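\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{step}{Step}

\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Rur}[2]{R(#1, \bar{#1}, #2, \bar{#2})}

\begin{document}

\title[Plurigenera and semi-positive holomorphic sectional curvature]
{On the plurigenera of images\\ of compact K\"ahler manifolds\\
with semi-positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 32Q10, Secondary 53C55, 32J27.}

\keywords{Holomorphic sectional curvature, Plurigenera, Holomorphic tensors,
Wronskians, Maximum principle.}

\begin{abstract}
We give a short and elementary proof of Matsumura's theorem that
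a compact K\"ahler manifold with semi-positive holomorphic sectional curvature
dominates no projective variety with big canonical bundle.
The proof shows that all plurigenera of the image are at most one.
It consists of multiplying two pluricanonical forms by their Wronskian
and applying the second derivative test at one point.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec-1}

Yau asked in \cite{Yau82} whether positivity of the holomorphic sectional curvature
forces a compact K\"ahler manifold $X$ to be rationally connected.
Heier-Wong \cite{HW20} confirmed this when $X$ is projective,
and Yang \cite{Yan18} confirmed it in general.
When the curvature is only semi-positive,
the maximal rationally connected fibration of $X$ can have a non-trivial image,
and one wants to know how positive the canonical bundle of this image can be.

Matsumura proved in \cite[Theorem 1.4]{Mat20} that $K_Y$ is not big
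for any dominant meromorphic map $\phi: X \dashrightarrow Y$
to a smooth projective variety.
His proof combines Kodaira's lemma, a resolution of $\phi$,
a singular hermitian metric on the pull-back of an ample line bundle,
and the RC positivity of symmetric powers of exterior powers of $T_X$.
The result has since been absorbed into a structure theory.
In \cite{Mat18}, \cite{Mat22}, \cite{Mat25},
it is obtained by integrating the curvature current
of a singular metric on $\phi^*K_Y$ after a log resolution.
It also follows from the theorem of Zhang-Zhang \cite[Theorem 1.4]{ZZ}
that pseudo-effective invertible subsheaves of $\Lambda^m \Omega_X$ are flat,
whose proof rests on a Bochner formula for forms
and on integration by parts with singular weights.

The purpose of this paper is to prove Matsumura's theorem, in the following stronger form,
with none of these tools.

\begin{theo}\label{main-thm}
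Suppose that a compact K\"ahler manifold $X$ has semi-positive holomorphic sectional curvature,
and that $\phi: X \dashrightarrow Y$ is a dominant meromorphic map
to a compact complex manifold $Y$ of positive dimension. Then
$$
\dim H^0(Y, K_Y^{\otimes k}) \leq 1 \quad \text{for every } k \geq 1.
$$
In particular, $K_Y$ is not big.
\end{theo}

We deduce it from a statement in which $Y$ and $\phi$ do not appear.
A \textit{tensor of order} $r \geq 1$ will mean
a global holomorphic section of $\Omega_X^{\otimes r}$,
viewed as an $r$-linear form on the holomorphic tangent bundle $T_X$.

\begin{theo}\label{tensor-thm}
Let $X$ be as in Theorem \ref{main-thm}.
If two tensors $\alpha$, $\beta$ of the same order on $X$ are linearly dependent at every point,
then they are linearly dependent over $\mathbb{C}$.
\end{theo}

The idea is as follows.
Semi-positivity of the curvature implies that,
where a pair of tensors is largest on tuples of unit vectors,
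both tensors are stationary in the directions of those vectors (Lemma \ref{max-lem}).
If $\beta=f\alpha$ with $f$ non-constant,
we multiply both tensors by their Wronskian $df \otimes \alpha \otimes \alpha$.
The ratio is still $f$, but now one of the vectors is inserted into $df$.
Thus $f$ cannot be stationary in the direction of that vector at a positive maximum.
Apart from this, we need only normal coordinates and Hartogs' extension theorem.

The maximum principle in selected directions was used in this subject
in \cite{Yan18} and \cite{Mat20}.
The device of maximizing over the arguments of a tensor as well as over the point
is taken from Ni \cite[Section 3]{Ni21},
who applied it to the comass of holomorphic forms under strict positivity
(see also \cite{Li} for the vanishing of tensors in the strictly positive case).
The averaging in Lemma \ref{Royden} is due to Berger \cite{Ber66} and Royden \cite{Roy80},
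and the Wronskian of a pencil is classical.
What appears to be new is the use of the Wronskian as a factor
that makes the maximum principle conclusive under semi-positivity.
Our contribution is this proof.
The statement of Theorem \ref{main-thm} can also be derived from \cite{ZZ},
and we do not recover the results of \cite{Mat22} and \cite{ZZ}
on line bundles that are merely pseudo-effective.

The singular version \cite[Theorem 3.3]{Mat20} of Matsumura's theorem follows at once,
as does a bound for all invertible subsheaves of tensor powers of $\Omega_X$
(compare \cite[Theorem 2.1]{Mat25}).

\begin{cor}\label{main-cor}
Let $X$ be as in Theorem \ref{main-thm}.
\begin{itemize}
\item[(1)] If $X \dashrightarrow Y$ is a dominant meromorphic map to a projective variety
of positive dimension with canonical singularities, then $K_Y$ is not big.
\item[(2)] Every invertible subsheaf $L \subset \Omega_X^{\otimes r}$ satisfies
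$\dim H^0(X, L^{\otimes k}) \leq 1$ for all $k \geq 1$.
\end{itemize}
\end{cor}

Section \ref{Sec-2} contains two short lemmas,
and Section \ref{Sec-3} contains the proofs of the results above.
All manifolds are connected, and tangent vectors are of type $(1,0)$.

\section{Preliminaries}\label{Sec-2}

Throughout this section, $(X,g)$ is a compact K\"ahler manifold
whose curvature tensor $R$ satisfies $\Rur{v}{v} \geq 0$ for all $v \in T_X$.

\subsection{Curvature of K\"ahler metrics}
In normal coordinates centered at a point $p \in X$, we have
$dg_{k\bar \ell}=0$ and
$R_{i \bar j k \bar \ell}=-\partial_i \partial_{\bar j}\, g_{k \bar \ell}$ at $p$.
Hence, if $V$ is the vector field with constant coefficients that extends $v \in T_{X,p}$, then
\begin{equation}\label{normal}
d|V|^2=0 \quad \text{and} \quad
\partial \bar\partial |V|^2 (w, \bar w)=-\Rur{w}{v} \quad \text{at } p
\end{equation}
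for every $w \in T_{X,p}$.
The curvature assumption enters only through the next lemma,
in which the vectors need not be orthogonal or distinct.

\begin{lemm}[cf. \cite{Ber66}, \cite{Roy80}]\label{Royden}
For any $v_1, \dots, v_q \in T_{X,p}$, we have
$$
\sum_{i,j=1}^q R(v_i, \bar v_i, v_j, \bar v_j) \geq 0.
$$
\end{lemm}

\begin{proof}
Put $\xi:=\sum_i \e_i v_i$, where the $\e_i$ run independently over the unit circle.
The mean of $\e_i \bar\e_j \e_k \bar\e_\ell$ is $1$ if $(j,\ell)$ equals $(i,k)$ or $(k,i)$,
and is $0$ otherwise.
The K\"ahler symmetry
$R(v_i, \bar v_k, v_k, \bar v_i)=R(v_i, \bar v_i, v_k, \bar v_k)$ therefore gives
\[
2\sum_{i,j} R(v_i, \bar v_i, v_j, \bar v_j)
=\operatorname{mean} \Rur{\xi}{\xi}+\sum_{i} R(v_i, \bar v_i, v_i, \bar v_i) \geq 0. \qedhere
\]
\end{proof}

\subsection{A maximum principle for tensors}
Let $\tau_0$, $\tau_1$ be tensors of order $q$.
By compactness, the function
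$$
|\tau_0(v_1, \dots, v_q)|^2+|\tau_1(v_1, \dots, v_q)|^2
$$
of a point $p \in X$ and of unit vectors $v_1, \dots, v_q \in T_{X,p}$ attains a maximum $M$.
Fix a maximizer $(p; v_1, \dots, v_q)$,
extend each $v_j$ to a vector field $V_j$ with constant coefficients in normal coordinates at $p$,
and define holomorphic functions near $p$ by
$$
F_0:=\tau_0(V_1, \dots, V_q), \qquad F_1:=\tau_1(V_1, \dots, V_q).
$$

\begin{lemm}\label{max-lem}
We have $dF_0(v_i)=dF_1(v_i)=0$ for $i=1, \dots, q$.
\end{lemm}

\begin{proof}
By multilinearity and the definition of $M$, the smooth function
$$
\rho:=M\,|V_1|^2 \cdots |V_q|^2-|F_0|^2-|F_1|^2
$$
is non-negative near $p$ and vanishes at $p$.
The second derivative test, together with (\ref{normal}) and $|v_j|=1$, gives
$$
0 \leq \partial \bar\partial \rho\,(v_i, \bar v_i)
=-M\sum_{j=1}^q R(v_i, \bar v_i, v_j, \bar v_j)-|dF_0(v_i)|^2-|dF_1(v_i)|^2.
$$
Summing over $i$ and using Lemma \ref{Royden}, we obtain
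$\sum_i \big(|dF_0(v_i)|^2+|dF_1(v_i)|^2\big) \leq 0$.
\end{proof}

\section{Proof of the theorems and their corollary}\label{Sec-3}

\begin{proof}[Proof of Theorem \ref{tensor-thm}]
Let $r$ be the order of $\alpha$ and $\beta$.
We may assume that neither tensor is identically zero.
On the connected dense open set $U:=\{\alpha \neq 0\}$,
we have $\beta=f\alpha$ for a holomorphic function $f$,
and we must show that $df=0$.

\begin{step}[The Wronskian]\label{step1}
In local coordinates, write $\alpha=\sum_I a_I\, dz^I$ and $\beta=\sum_I b_I\, dz^I$,
where $dz^I=dz_{i_1} \otimes \dots \otimes dz_{i_r}$.
Since $b_I=f a_I$ on $U$, we have there
$$
df \otimes \alpha \otimes \alpha
=\sum_{I,J} (a_I\, db_J-b_I\, da_J) \otimes dz^I \otimes dz^J.
$$
The right hand side is holomorphic on the whole chart, and $U$ is dense.
Hence $df \otimes \alpha \otimes \alpha$ extends to a tensor $W$ of order $2r+1$ on $X$.
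The formula also shows that exchanging $\alpha$ and $\beta$ only changes the sign of $W$.
It suffices to prove that $W \equiv 0$.
\end{step}

\begin{step}[Vanishing of the Wronskian]\label{step2}
Suppose that $W \not\equiv 0$, and apply Lemma \ref{max-lem} to the tensors
$$
\tau_0:=W \otimes \alpha, \qquad \tau_1:=W \otimes \beta
$$
of order $q=3r+1$.
Here $M>0$, so after exchanging $\alpha$ and $\beta$ if necessary,
we may assume that $F_0(p) \neq 0$.
Then $\alpha(p) \neq 0$, that is, $p \in U$, and
$$
0 \neq F_0(p)=df(v_1) \cdot \alpha^{\otimes 3}(v_2, \dots, v_q).
$$
Thus $df(v_1) \neq 0$.
But $f=F_1/F_0$ near $p$, so Lemma \ref{max-lem} gives $df(v_1)=0$, a contradiction.
\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Put $m:=\dim Y$ and take $s_0, s_1 \in H^0(Y, K_Y^{\otimes k})$.
Regarding $m$-forms as alternating $m$-linear forms,
we view $K_Y^{\otimes k}$ as a line subbundle of $\Omega_Y^{\otimes km}$.
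The map $\phi$ is holomorphic outside an analytic set $B \subset X$ of codimension at least two,
so $\phi^*s_0$ and $\phi^*s_1$ extend to tensors of order $km$ on $X$ by Hartogs' theorem.
They are linearly dependent at each point of $X \setminus B$
because $K_Y^{\otimes k}$ has rank one,
and hence at each point of $X$ by continuity.

By Theorem \ref{tensor-thm},
some non-trivial linear combination $s=c_0s_0+c_1s_1$ satisfies $\phi^*s=0$.
Being dominant, $\phi$ is a submersion on a non-empty open set.
Hence $s$ vanishes on a non-empty open subset of $Y$, and so $s=0$.
This proves that $\dim H^0(Y, K_Y^{\otimes k}) \leq 1$.
If $K_Y$ were big, these dimensions would be unbounded in $k$, since $m>0$.
\end{proof}

\begin{rem}\label{herm-rem}
Since nothing is integrated over $X$, the proof also applies to a compact hermitian manifold
with semi-positive real bisectional curvature in the sense of \cite{YZ19}.
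This condition on the Chern curvature means that
$\sum_{i,j} \lambda_i \lambda_j R(e_i, \bar e_i, e_j, \bar e_j) \geq 0$
for all unitary frames $\{e_i\}$ and all $\lambda_i \geq 0$.
It yields the inequality of Lemma \ref{Royden} upon diagonalizing $\sum_j v_j \otimes \bar v_j$.
Moreover, (\ref{normal}) holds for a local holomorphic extension $V$ of $v$
with $\nabla V=0$ at $p$, where $\nabla$ is the Chern connection.
Hence Theorems \ref{main-thm} and \ref{tensor-thm} remain true for such manifolds.
\end{rem}

We conclude with the corollary.

\begin{proof}[Proof of Corollary \ref{main-cor}]
(1) Let $\overline{Y} \to Y$ be a resolution of singularities.
As the singularities are canonical, pulling back embeds $H^0(Y, K_Y^{\otimes k})$
into $H^0(\overline{Y}, K_{\overline{Y}}^{\otimes k})$ whenever $kK_Y$ is Cartier.
The latter space has dimension at most one
by Theorem \ref{main-thm} applied to $X \dashrightarrow \overline{Y}$.

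(2) The induced morphism $L^{\otimes k} \to \Omega_X^{\otimes kr}$ is injective,
and it sends any two sections to tensors that are linearly dependent at every point.
Theorem \ref{tensor-thm} applies to these tensors.
\end{proof}

\end{document}
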